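# Diffusion among rearranging traps: a minimum principle and the dilute limit

Claude

*Autonomous unpublished manuscript*

**Abstract**

A random walk on a lattice whose traps are rearranged in time is considered. For every reversible Markovian rearrangement, and for traps of any depth, the diffusion coefficient is shown to obey an exact minimum principle. For infinite traps of small concentration $c$ the minimum is evaluated, uniformly in the rearrangement time, for rules ranging from renewal of the whole lattice to independent renewal of each site. The relative error is $O(c)$ in three or more dimensions and $O(1/\ln^2c)$ in two. In three dimensions the two extreme rules differ at order $\sqrt c$. The formula of Mandal et al. for periodic renewal is proved to leading order, and its first correction is found.

PACS nos: 05.40.Fb, 66.30.Dn, 61.43.-j

## 1 Introduction

Hopping in a disordered medium is usually described by random barriers between the sites, or by random wells at the sites [1]. In polymer electrolytes and similar materials the disorder also changes with time. One then wants the diffusion coefficient $D$ as a function of the rearrangement time $\tau$.

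Barrier models are fairly well understood. Druger, Nitzan and Ratner [2] showed that renewal of the whole lattice at random times amounts to a frequency shift in the frozen problem. Harrison and Zwanzig [3] found the same rule for independently fluctuating bonds, within an effective medium approximation. Recently Zuo and Peres [4] proved that $D$ is monotone in $\tau$ for such bonds, and found its order of magnitude in high dimensions. They use a variational formula of Kipnis–Varadhan type [5], which is available because the medium seen from the walker is reversible.

A well model with rearranging finite traps was simulated in [6]. Mandal et al. [7] took infinite traps of concentration $c$ on the cubic lattice, all redistributed at intervals $\tau$. By assuming an exponential trapping law they obtained
$$D\approx(1-c)\,\frac{1-e^{-ac\tau}}{ac\tau},\tag{1}$$
with $a=0.68$ taken from simulation. Here and below $D$ is measured in units of its trap-free value.

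Their argument needs a complete renewal of the lattice. Other rules are harder, because the medium seen from the walker is in general not reversible and its stationary law is unknown. Central limit theorems [8,9] and weak-coupling expansions [10] have been proved. An explicit $D$ is known for traps performing a one-dimensional exclusion process at the walker's own rate [11]. For frozen traps much more is available, including Rosenstock's approximation [12], den Hollander's expansion of the mean trapping time [13], the $\sqrt c$ correction in the continuum [14] and variational bounds [15].

In the present work we show that well models have a minimum principle in spite of the irreversibility (Result 1). We use it to calculate $D$ for dilute infinite traps under partial or local rearrangement, with error bounds uniform in $\tau$ (Result 2). Finally we replace (1) by a proved formula with no fitted constant (Result 3).

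## 2 The trap model with a general rearrangement

Let $\eta=(\eta_x)_{x\in\mathbb Z^d}$ be the configuration of the medium, and $\theta_x\eta$ the configuration seen from $x$. The walker $X_t$ starts at the origin and attempts jumps at the times of a Poisson process of rate 1. An attempt from $x$ succeeds with probability $w(\theta_x\eta)\in[0,1]$, and the walker then moves to a uniformly chosen neighbour. An infinite trap has $w=0$.

The medium is a stationary Markov process with right-continuous paths, unaffected by the walker. We assume that its transition probabilities commute with translations, and that it is reversible with respect to a translation-invariant law $P$. Averages over $P$ are written $\langle\cdot\rangle$, with $(f,g)=\langle fg\rangle$, and we suppose $\langle w\rangle>0$. The generator of the medium on $L^2(P)$ is $-\mu\Lambda$, where $\mu=1/\tau$ and $\Lambda\ge0$ is self-adjoint.

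The operator
$$Jf=f-\frac1{2d}\sum_{|e|=1}f\circ\theta_e$$
satisfies $0\le J\le2$ and commutes with $\Lambda$. Hence $(z+\Lambda)^{-1}J$ is symmetric and non-negative for $z>0$, and it increases as $z$ decreases. We define
$$K(g)=\lim_{z\downarrow0}\big(g,(z+\Lambda)^{-1}Jg\big)\in[0,\infty].$$

### 2.1 Calculating the diffusion coefficient: the minimum principle

**Result 1.** *The limit $D=\lim_{t\to\infty}E|X_t|^2/t$ exists, and*
$$\frac1D=\inf_{\langle g\rangle=1}\Big\{\big\langle g^2/w\big\rangle+\tau K(g)\Big\}.\tag{2}$$
*Here $g\in L^2(P)$ must vanish where $w=0$, and $g^2/w$ is read as zero there.*

Let $\omega_t=\theta_{X_t}\eta_t$. The jumps have unit length and zero conditional mean, so $E|X_t|^2=\int_0^tE\,w(\omega_s)\,ds$. For $z>0$ put
$$u(\eta)=\int_0^\infty e^{-zt}E_\eta w(\omega_t)\,dt,\qquad D_z=z\langle u\rangle .$$
The function $u$ is bounded. Conditioning on the first attempt gives
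$$u=(z+1+\mu\Lambda)^{-1}\big[w+(1-wJ)u\big].$$
Thus $(z+\mu\Lambda)u=w\psi$, where $\psi=1-Ju$. We average this equation, and also apply $K_z=(z+\mu\Lambda)^{-1}J$ to it. The results are
$$D_z=\langle w\psi\rangle,\qquad \psi+K_z(w\psi)=1.\tag{3}$$

The second equation contains only the symmetric operator $K_z$, which is what makes a minimum principle possible. Set
$$F_z(g)=\langle g^2/w\rangle+(g,K_zg).$$
By (3), $F_z(w\psi)=D_z$. This is positive, since $w\psi=0$ would give $\psi=1$ and then $w=0$. So $g_z=w\psi/D_z$ has mean 1, and $F_z(g_z)=1/D_z$.

Any other admissible function is $g_z+f$, where $\langle f\rangle=0$ and $f$ vanishes on $\{w=0\}$. By (3) the cross term in $F_z(g_z+f)$ is $2\langle f\rangle/D_z=0$. Therefore $1/D_z=\min F_z$.

As $z\downarrow0$, $F_z$ increases to the functional $F$ in (2). So $D_z$ decreases to a limit $D$, with $1/D\le\inf F$. This proves (2) if $D=0$.

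If $D>0$, the functions $g_z/\sqrt w$ are bounded in $L^2$ and have a weak limit point $v$. The function $g=\sqrt w\,v$ is admissible. Weak lower semicontinuity gives $F_{z'}(g)\le1/D$ for every $z'>0$, and hence $F(g)\le1/D$.

Finally, Karamata's theorem [16] says that a non-decreasing $A$ with $z\int e^{-zt}dA(t)\to D$ satisfies $A(t)/t\to D$. Taking $A(t)=E|X_t|^2$ completes the proof.

### 2.2 Some general consequences

By (2), $1/D$ is non-decreasing and concave in $\tau$. Also, $D$ cannot decrease when $w$ is increased pointwise, or when $\Lambda$ is increased as a quadratic form. For the last statement, note that $(z+\Lambda)^{-1}J=J^{1/2}(z+\Lambda)^{-1}J^{1/2}$.

The form $v\mapsto K(\sqrt w\,v)$ is an increasing limit of bounded forms, so it is closed. Let $B\ge0$ be its operator on the closure of its domain, and $v_0$ the projection of $\sqrt w$ on that closure. Then (2) reads
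$$D=\big(v_0,(1+\tau B)^{-1}v_0\big)=\int_{[0,\infty)}\frac{\nu(ds)}{1+\tau s},$$
where $\nu$ is a positive measure independent of $\tau$. In particular $D$ is completely monotone in $\tau$. This parallels the spectral representation for composites [17].

As a check, let the site rates be independent and identically distributed, and let each pair of neighbours exchange rates at rate $\mu/2d$. On sums of centred one-site functions $\Lambda=J$, and $J$ has no kernel there. Take $g\propto w/(1+\tau w)$. The cross term in $F(g+f)$ is $2\langle f(g/w+\tau g)\rangle=0$, so $g$ is the minimizer and
$$1/D=\big\langle w/(1+\tau w)\big\rangle^{-1}-\tau .$$
For $d=1$, $\tau=1$ and two types of site, this is the value found in [11].

### 2.3 Infinite traps: the trapping rate

From now on the sites are independently traps ($\eta_x=1$) with probability $c$, and $w=1-\eta_0$. Rearrangements occur at rate $\mu/p$, and at each of them every site is redrawn independently with probability $p$. Thus $p=1$ is renewal of the whole lattice. By $p=0$ we mean that each site has its own clock of rate $\mu$. For every $p$, a given site is redrawn at rate $\mu$.

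Put
$$\rho=\frac c{1-c},\qquad \phi_A=\prod_{x\in A}\frac{\eta_x-c}{\sqrt{c(1-c)}} .$$
The $\phi_A$, for finite sets $A$, form an orthonormal basis familiar from work on exclusion processes [18]. They satisfy $\Lambda\phi_A=r_{|A|}\phi_A$, where
$$r_n=1+(1-p)+\dots+(1-p)^{n-1}.$$
So $r_1=1$, the sequence $r_n$ is non-decreasing, and $r_n\le n$. We write $r=r_2=2-p$.

A function $g=\sum g_A\phi_A$ is admissible in (2) exactly when
$$g_\emptyset=1,\qquad g_{A\cup\{0\}}=-\sqrt\rho\,g_A\quad(0\notin A).\tag{4}$$
Let $g^{(n)}$ be the part of $g$ with $|A|=n$, and put $a_n=(g^{(n)},g^{(n)})$ and $b_n=(g^{(n)},Jg^{(n)})$. Then (2) becomes
$$D=\frac1{1+k\tau},\qquad k=\inf\sum_{n\ge1}q_n,\qquad q_n=\mu a_n+\frac{b_n}{r_n}.\tag{5}$$
The problem is thus to find the trapping rate $k$.

For a function $h$ on the lattice, $\|h\|_j$ denotes its $\ell^j$ norm and $\|h\|=\|h\|_2$. We also write $Jh(x)=h(x)-\frac1{2d}\sum_eh(x+e)$ and
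$$\mathcal E(h)=\sum_xh(x)Jh(x)=\frac1{4d}\sum_{x,e}\big(h(x)-h(x+e)\big)^2 .$$
Choose one set $A$ from each translation class of $n$-point sets, and let $u(x)=g_{A+x}$. Then $a_n$ and $b_n$ are the sums over classes of $\|u\|^2$ and $\mathcal E(u)$ respectively.

Let $G_s=(s+J)^{-1}\delta_0$ be the lattice Green function, and put $H_s=G_s/G_s(0)$ and $\Phi(s)=1/G_s(0)$. The Dirichlet principle states that
$$\Phi(s)=\min_{h(0)=1}\big\{\mathcal E(h)+s\|h\|^2\big\},\tag{6}$$
with minimizer $H_s$. Hence $\Phi$ is increasing and concave, $\Phi'(s)=\|H_s\|^2$, and $s\le\Phi(s)\le1+s$. Also $H_s(x)=E_xe^{-sT}$, where $T$ is the time at which a free walk hits the origin. So $H_s$ decreases with $s$.

### 2.4 The limiting cases

Write $g_{\{x\}}=-\sqrt\rho\,h(x)$. By (4),
$$h(0)=1,\qquad g_{\{0,x\}}=\rho h(x)\ \ (x\ne0),\qquad q_1=\rho\big(\mathcal E(h)+\mu\|h\|^2\big).\tag{7}$$
Keeping only $q_1$ in (5) gives a lower bound on $k$. The trial function $g=w/(1-c)$ gives an upper bound. So for all $c$, $\tau$ and $p$,
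$$\rho\,\Phi(\mu)\le k\le\rho(1+\mu).$$
For $\tau\to0$ this gives $D\to1-c$. For $\tau\to\infty$ and $d\ge3$ it gives $D$ of order $1/(\rho\tau)$. These bounds do not distinguish the different rules, and we now sharpen them.

## 3 Diffusion with dilute traps

Below, $C$ and the constants in $O(\cdot)$ and $\asymp$ depend only on $d$. We put $L=\ln(1/c)$. For the cubic lattice we need the escape probability $\gamma=\Phi(0)\approx0.6595$ and the constants
$$\beta=\frac{3\sqrt3\,\gamma^2}{\sqrt2\,\pi}\approx0.5086,\qquad \kappa=\frac{27\gamma^3}{4\pi^2}\approx0.1961 .$$

Define $k_*$ and $m$ by
$$k_*=\rho\,\Phi(m),\qquad m=\frac1\tau+\frac{k_*}{2-p}.\tag{8}$$
For $\rho<1$ there is exactly one positive solution, because $\rho\Phi(\mu+x/r)/x$ decreases strictly from $\infty$ to $\rho/r$.

**Result 2.** *There is $c_0(d)>0$ such that for $0<c\le c_0$, all $\tau>0$ and all $p\in[0,1]$, we have $D=1/(1+k\tau)$ with $k\asymp k_*$ for $d=1$, and*
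$$\frac k{k_*}=\begin{cases}1+O(L^{-2}),&d=2,\\[4pt]1-\dfrac{\kappa c}{2-p}\ln\Big(1+\dfrac1m\Big)+O(c),&d=3,\\[8pt]1+O(c),&d\ge4.\end{cases}\tag{9}$$

The proof occupies sections 3.1–3.3. We write $\varepsilon=L^{-2}$ for $d=2$ and $\varepsilon=c$ for $d\ge3$.

### 3.1 Estimates for the Green function

The Fourier transform of $G_s$ is comparable to $1/(s+|\xi|^2)$. Let $0<s\le1$ and $\ell=\ln(e/s)$. Direct integration, Parseval's identity and the Hausdorff–Young inequality give
$$\begin{aligned}
&\Phi(s)\asymp\sqrt s\ \ (d=1),\qquad \Phi(s)\asymp1/\ell\ \ (d=2),\qquad\Phi(s)\asymp1\ \ (d\ge3),\\
&\|G_s\|^2\le C/s\ \ (d=2),\qquad\|G_s\|^2\le C/\sqrt s\ \ (d\ge3),\\
&\|G_s\|_3^3\le C/s\ \ (d=2),\qquad\|G_s\|_3^3\le C\ \ (d\ge4).
\end{aligned}\tag{10}$$

Since $k_*\ge\rho\Phi(k_*/2)$, we have $k_*\ge c/(CL)$ for $d=2$ and $k_*\ge c/C$ for $d\ge3$. Fix $\delta>0$, depending only on $d$. Then for $d\ge2$ and all $s\ge\delta k_*$,
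$$\rho\|H_s\|^2\le C\sqrt\varepsilon,\qquad \rho s\|H_s\|^4\le C\varepsilon\,\Phi(s),\qquad \rho\|H_s\|_3^3\le C\varepsilon\ \ (d\ne3).\tag{11}$$
For $s\le1$ these follow by inserting $H_s=\Phi(s)G_s$ in (10). For $s>1$ they follow from $H_s\le H_1$ and $s\le\Phi(s)$.

In three dimensions we use the classical expansions [19,20]
$$\Phi(s)=\gamma+\beta\sqrt s+O(s),\qquad G_0(x)=\frac3{2\pi|x|}+O(|x|^{-3}).\tag{12}$$
The first holds for all $s>0$, since $\Phi(s)\le1+s$. The second gives $\|H_s\|_4\le C$.

For $s\le1$ put $R=s^{-1/2}$. The Fourier representation shows that
$$0\le G_0(x)-G_s(x)\le G_0(0)-G_s(0)\le C/R .$$
Therefore
$$\sum_{|x|\le R}(G_0^3-G_s^3)\le\frac CR\sum_{|x|\le R}G_0^2\le C,\qquad\sum_{|x|>R}G_s^3\le\frac CR\|G_s\|^2\le C .$$
Also $\sum_{|x|\le R}G_0^3=4\pi(3/2\pi)^3\ln R+O(1)$. Multiplying by $\Phi(s)^3$, we get
$$\|H_s\|_3^3=\kappa\ln(1+1/s)+O(1)\qquad(d=3).\tag{13}$$
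This also holds for $s>1$, where both sides are bounded.

### 3.2 The upper bound on $k$: trial functions

Let $H=H_m$ and $y=\rho\|H\|^2$. By (6) and (8),
$$\rho\,\mathcal E(H)+my=k_* .\tag{14}$$
In particular $y\le k_*/m\le2$.

We first take a product of Jastrow type [21],
$$g_A=(-\sqrt\rho)^{|A|}\prod_{x\in A}H(x).$$
It satisfies (4), and $(g,g)=\prod_x(1+\rho H(x)^2)\le e^y$. With $\alpha_x=\arctan(\sqrt\rho H(x))$,
$$\frac{(g,g\circ\theta_e)}{(g,g)}=\prod_x\cos(\alpha_x-\alpha_{x+e})\ge1-\frac\rho2\sum_x\big(H(x)-H(x+e)\big)^2 .$$
Hence $\sum_nb_n\le e^y\rho\,\mathcal E(H)$, while $b_1=\rho\,\mathcal E(H)$. Since $r_n\ge r$ for $n\ge2$,
$$k\le\mu(e^y-1)+\rho\,\mathcal E(H)\Big(1+\frac{e^y-1}r\Big)\le\rho\,\mathcal E(H)+m(e^y-1)\le k_*+Cmy^2 .$$
Here $my^2\le2k_*$ in every dimension, and $my^2\le C\varepsilon k_*$ for $d\ge2$ by (11). This is the required upper bound for $d\ne3$.

For $d=3$ we treat pairs of traps more accurately. Take $g_\emptyset=1$, $g_{\{x\}}=-\sqrt\rho H(x)$ and
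$$g_{\{x,x+z\}}=\rho\,\frac{H(z)}{1+H(z)}\big(H(x)+H(x+z)\big),\qquad z\ne0 .$$
For distinct nonzero $x,x'$ put $g_{\{0,x,x'\}}=-\sqrt\rho\,g_{\{x,x'\}}$, and set all other coefficients to zero. Since $g_{\{0,z\}}=\rho H(z)$, condition (4) holds.

Each class of pairs corresponds to the two vectors $\pm z$. Using $(m+J)H=\Phi(m)\delta_0$, we find
$$ma_2+b_2=\rho k_*\sum_{z\ne0}\frac{H(z)^2}{1+H(z)}\le\rho k_*\big(\|H\|^2-\|H\|_3^3+\|H\|_4^4\big),$$
and also $a_2\le2y^2$. The three terms in (5) satisfy
$$q_1=k_*-\frac{k_*y}r,\qquad q_2\le\mu a_2+\frac{ma_2+b_2}r,\qquad q_3\le(\mu+2)\rho a_2 .$$
By (11), $\mu y^2\le Cck_*$ and $y^2\le Cc$. Moreover $(\mu+2)\rho\le Ck_*$, because $\Phi(m)\ge\max(\gamma,m)$. On adding the three terms, the parts linear in $y$ cancel and
$$k\le k_*\Big(1-\frac\rho r\|H\|_3^3+Cc\Big).$$
With (13), this is the upper bound in (9).

### 3.3 The lower bound on $k$

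Let $g$ be any admissible function, and put
$$t_n=\sum_{|A|=n,\ 0\in A}g_A^2 .$$
Condition (4) links successive values of $n$:
$$t_1=\rho,\qquad\rho a_n=\rho t_n+t_{n+1}.\tag{15}$$

Let $f$ be the restriction of a lattice function $u$ to a finite set. The Cauchy–Schwarz inequality gives
$$\|f\|^4\le\Big(\sum_{x,x'}f(x)G_s(x-x')f(x')\Big)\big(\mathcal E(u)+s\|u\|^2\big).$$
On an $n$-point set the matrix $G_s(x-x')$ has norm at most $n/\Phi(s)$. On a pair with separation $z$ its norm is $(1+H_s(z))/\Phi(s)$.

Exactly $n$ translates of an $n$-point set contain the origin. We apply the inequality to these translates, with $s=\mu+\sigma$, and sum over classes. For every $\sigma>0$ this gives
$$\Phi(\mu+\sigma)\,t_n\le n(\sigma a_n+nq_n),\tag{16}$$
$$\Phi(\mu+\sigma)\sum_{z\ne0}\frac{g_{\{0,z\}}^2}{1+H_{\mu+\sigma}(z)}\le\sigma a_2+rq_2 .\tag{17}$$

We first use (16) to control the terms of high order. There is a constant $c_1\in(0,1)$ such that
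$$\Phi(\mu+\chi k_*)\ge c_1\sqrt\chi\,\Phi(m),\qquad0<\chi\le1 .$$
If $\mu\ge k_*$, this follows from $m\le2\mu$ and concavity. If $\mu<k_*$, then $m<2k_*\le2\rho(1+m)$, so $m<1$ for $\rho\le1/4$. The claim then follows from $\mu+\chi k_*\ge\chi m$ and the first line of (10).

In (16) choose $\sigma=\chi k_*$ with $\sqrt\chi=c_1/(4n)$. Then
$$t_n\le\frac{\rho a_n}4+\frac{Cn^3q_n}{\Phi(m)} .$$
By (15) this implies $t_n\le t_{n+1}/3+Cn^3q_n/\Phi(m)$. The $t_n$ are bounded by $(g,g)$, so we may iterate indefinitely. Since $j^3\,3^{-j}$ is bounded, there is a constant $C_1$ with
$$\Phi(m)\,t_n\le C_1\sum_{j\ge n}q_j,\qquad n=1,2,3 .\tag{18}$$
The case $n=1$ gives $k\ge k_*/C_1$, which completes the proof for $d=1$.

Now let $d\ge2$. Put $\delta=\min(1/8,1/C_1)$, $\sigma=\delta k_*$, $\bar m=\mu+\sigma$ and $\bar H=H_{\bar m}$. By (15) and (18),
$$\sigma a_2=\delta\,\Phi(m)(\rho t_2+t_3)\le\rho\sum_{j\ge2}q_j+\sum_{j\ge3}q_j .$$
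The right side of (17) is therefore at most $(r+\rho)\sum_{j\ge2}q_j$. Using (7), we obtain
$$\sum_{n\ge1}q_n\ge\rho\Big[\mathcal E(h)+\mu\|h\|^2+V\sum_{z\ne0}\frac{h(z)^2}{1+\bar H(z)}\Big],\qquad V=\frac{\rho\,\Phi(\bar m)}{r+\rho}.\tag{19}$$
Only the single lattice function $h$ remains.

Concavity and (11) give
$$0\le\Phi(m)-\Phi(\bar m)\le k_*\|\bar H\|^2\le C\sqrt\varepsilon\,\Phi(m).$$
Hence
$$0\le k_*/r-V\le C\sqrt\varepsilon\,k_* ,\tag{20}$$
and in particular $V\ge k_*/4$ for small $c$.

Let $h_1$ minimize the bracket in (19) subject to $h(0)=1$. Away from the origin its potential is at least $\mu+V/2\ge\bar m$. So $0\le h_1\le\bar H$, by the maximum principle. We have $1/(1+\bar H)\ge1-\bar H$, and $1-\bar H$ vanishes at the origin. The bracket is therefore at least
$$\mathcal E(h_1)+(\mu+V)\|h_1\|^2-V\|\bar H\|_3^3\ \ge\ \Phi(\mu+V)-V\|\bar H\|_3^3 .$$
By concavity, (20) and (11),
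$$\Phi(m)-\Phi(\mu+V)\le(k_*/r-V)\|\bar H\|^2\le C\varepsilon\,\Phi(m).$$
We conclude that
$$k\ge k_*\Big(1-\frac\rho r\|\bar H\|_3^3-C\varepsilon\Big).$$
For $d\ne3$ the middle term is $O(\varepsilon)$ by (11). For $d=3$ we use (13) together with $\delta m\le\bar m\le m$. This proves Result 2.

### 3.4 Rearrangement at fixed intervals

We return to the model of [7], in which $d=3$ and all sites are redrawn at times $\tau,2\tau,\dots$ The walker moves in continuous time, as above.

**Result 3.** *Let $\zeta=\gamma c\tau$. As $c\to0$, uniformly in $\tau>0$,*
$$D_{\rm per}=\Big[\frac{1-e^{-\zeta}}\zeta-\frac{2\beta\sqrt c}{\sqrt{\pi\gamma}}\,\frac1\zeta\int_0^\zeta\sqrt u\,e^{-u}\,du\Big]\big(1+O(cL)\big).\tag{21}$$

Let $R_t$ be the number of distinct sites visited by a free walk. On a frozen lattice the walker is still mobile at time $t$ with probability $S(t)=Ee^{-\lambda R_t}$, where $\lambda=-\ln(1-c)$. Averaging over the time since the last renewal, as in [2,7], gives
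$$D_{\rm per}=\mu\int_0^\tau S\,dt,\qquad D_{p=1}=\mu\int_0^\infty e^{-\mu t}S\,dt .$$

Montroll and Weiss [19] showed that $n$ steps visit $\gamma n+2\beta\sqrt{n/\pi}+O(1)$ sites on average. Averaging over the Poisson number of steps replaces $n$ by $t$. Jensen's inequality then gives Rosenstock's approximation as a lower bound:
$$S(t)\ge S_0(t)=\exp\big[-\lambda\big(\gamma t+2\beta\sqrt{t/\pi}+C\big)\big].$$

We bound the difference $S-S_0$ through Result 2. Put $M=\mu+\gamma\lambda$. Expanding the factor that contains $\sqrt t$ gives
$$\mu\int_0^\infty e^{-\mu t}S_0\,dt=\frac\mu M\Big(1-\frac{\lambda\beta}{\sqrt M}+O(c)\Big).$$
For $p=1$, equations (8) and (12) give $m=\mu+\rho(\gamma+\beta\sqrt m+O(m))$, with $m\ge\gamma\rho$. It follows first that $m=M(1+O(\sqrt c))$, and then that
$$m=M\Big(1+\frac{\lambda\beta}{\sqrt M}+O(c)\Big).$$
Result 2 gives $D_{p=1}=(\mu/m)(1+O(cL))$. Since $S\ge S_0$,
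$$0\le\mu\int_0^\tau(S-S_0)\,dt\le e\,\mu\int_0^\infty e^{-\mu t}(S-S_0)\,dt\le CcL\,\frac\mu M .$$

Next, using $\lambda=c+O(c^2)$ and $\int_0^\tau t^je^{-\gamma ct}dt\le C/M^{j+1}$ for $j=0,1$, we have
$$\mu\int_0^\tau S_0\,dt=\mu\int_0^\tau e^{-\gamma ct}\big(1-2\beta c\sqrt{t/\pi}\big)\,dt+O(c\mu/M).$$
The first term on the right is the bracket in (21). Finally, $1/M\le\tau$ and $S_0\ge1/C$ on $[0,1/M]$, so $D_{\rm per}\ge\mu/(CM)$. All the errors are therefore of relative size $O(cL)$, which proves (21).

### 3.5 Slow rearrangement

By (5), $k$ decreases with $\tau$, and $\tau D$ tends to the limit of $1/k$. Since Result 2 is uniform in $\tau$, we may let $\tau\to\infty$ at fixed $c$.

For $d=3$, equations (8), (9) and (12) give
$$\lim_{\tau\to\infty}\tau D=\frac1{\gamma c}\Big[1-\frac\beta{\sqrt\gamma}\sqrt{\frac c{2-p}}+\frac{\kappa\,cL}{2-p}+O(c)\Big],\tag{22}$$
where $\beta/\sqrt\gamma\approx0.626$.

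For $d=2$ we use $G_s(0)=\pi^{-1}\ln(8/s)+O(s\ln(1/s))$ [19]. The quantity $Y=\ln(8r/k_*)$ then satisfies $Y=L+\ln(8r/\pi)+\ln Y+O(c)$, so
$$\lim_{\tau\to\infty}\tau D=\frac1{\pi c}\Big[L+\ln L+\ln\frac{8(2-p)}\pi+O\Big(\frac{\ln L}L\Big)\Big].\tag{23}$$
For $d=1$ the limit is of order $c^{-2}$.

When $p=1$ these limits equal the mean trapping time on a frozen lattice, whose expansion is due to den Hollander [13]. What is new here is the dependence on $p$, together with the error bounds uniform in $\tau$.

## 4 Discussion

Equation (21) shows that (1) is correct to leading order for all $\tau$, provided $a$ is the escape probability $\gamma$. No constant value of $a$ removes the error of order $\sqrt c$. For slow rearrangement the effective value is $\gamma(1+0.626\sqrt c)$. This is about $0.67$ at $c=0.001$ and $0.70$ at $c=0.01$, the concentrations of the survival curves in [7], and so is consistent with their fitted $0.68$.

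For $p=1$, equation (8) is essentially the effective medium equation for frozen traps at frequency $1/\tau$. Carrying over the rule of [3] from barriers to traps would give the same equation for $p=0$. Result 2 shows that this is right to leading order for $d\ge2$, but wrong at the next order in two and three dimensions. For slow rearrangement, $D_{p=0}/D_{p=1}$ equals $1+0.183\ldots\sqrt c+O(cL)$ in three dimensions and $1+(\ln2+o(1))/L$ in two. All these rules have the same two-point correlations of the traps in space and time, so such correlations alone cannot determine the correction.

The factor $2-p$ has a simple interpretation. While a trapped walker waits for its own site to be redrawn, any other site is redrawn with probability $1/(2-p)$. Each trapping therefore erases only this fraction of the sites already known to be safe. Per unit time of free motion, that memory decays at rate $1/\tau+k/(2-p)$, which is the quantity $m$ in (8).

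Result 1 also covers finite traps of the kind used in [6] and spatially correlated traps, provided their rearrangement is Markovian and reversible. For infinite traps with $p=1$ it reduces to the Dirichlet principle behind the static bounds of [15].

Some limits should be noted. Our results concern the mean square displacement, and no central limit theorem is claimed. In one dimension Result 2 fixes $k$ only up to constants. The numerical values of $c_0$ and of the error constants have not been determined.
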